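# Complete recursively axiomatized second-order theories are categorical in L

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if $V=L$, every satisfiable recursive second-order theory has a categorical recursive extension. In particular, every complete recursively axiomatized second-order theory is categorical. This answers a question left open by Solovay in 2006 and by Saarinen, Väänänen and Woodin in 2024. The extension principle is refuted by a measurable cardinal, but holds below the measurable cardinal of $L[U]$. We also construct a model with no ordinal definable well-ordering of the reals in which complete recursive theories are categorical and second-order equivalent countable structures are isomorphic. It satisfies ZFC, the Leibniz–Mycielski axiom and $V\ne\mathrm{HOD}$.

## 1. Introduction

We work in ZFC, with full semantics for second-order logic. A theory is *complete* if it has a model and all its models are second-order equivalent. It is *categorical* if it has exactly one model up to isomorphism.

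Vocabularies are finite. This restriction is necessary: the theory of a countable set with infinitely many distinct constants is complete and not categorical.

Fraenkel and Carnap asked in the 1920s whether completeness implies categoricity; see [11] for the history. For arbitrary theories it does not, by counting. The question concerns theories that can be written down. Consider three statements.

- **FC.** Every complete finitely axiomatized theory is categorical.
- **FC$_{\rm rec}$.** Every complete recursive theory is categorical.
- **CE.** Every satisfiable recursive theory has a categorical recursive extension in the same vocabulary.

Clearly $\mathrm{CE}\Rightarrow\mathrm{FC}_{\rm rec}\Rightarrow\mathrm{FC}$.

### Previous results

Ajtai [1] proved that if $V=L$, second-order equivalent countable structures are isomorphic, and that this fails after adding a Cohen real. Keskinen [9] extended this to structures of size $\kappa$ and the logic $L^2_{\kappa\omega}$, which adds conjunctions of length less than $\kappa$. Hyttinen, Kangas and Väänänen [5] related characterizability in $L^2_{\kappa\omega}$ to Shelah's Main Gap. They also showed that a second-order characterizable Hamel basis exists in $L$, but not after adding a Cohen real.

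Solovay [12] proved that FC holds in $L$ and fails in a generic extension. He was responding to a question of Koskensilta about recursively axiomatized theories, and he noted that he could not prove FC$_{\rm rec}$ even from $V=L$.

Saarinen, Väänänen and Woodin [11] proved FC in $L[U]$. They showed that FC$_{\rm rec}$ fails under projective determinacy, and that in $L[U]$ it fails at every second-order characterizable cardinal above the measurable. They record the case of $L$ as unknown [11, §2]. To my knowledge, no model of FC$_{\rm rec}$ was known.

### New results

Call a theory *analytical* if its set of Gödel numbers is lightface $\Sigma^1_n$ for some $n$. Recursive theories are analytical.

**Theorem A.** Assume $V=L$. For every satisfiable analytical theory $T$ there is a recursive theory $S$ in the same vocabulary such that $T\cup S$ is categorical. In particular, CE and FC$_{\rm rec}$ hold.

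Together with Solovay's counterexample, this shows that FC$_{\rm rec}$ is independent of ZFC, if ZFC is consistent. The next theorem locates the large cardinal boundary for CE.

**Theorem B.**

1. If there is a measurable cardinal, CE fails.
2. Assume $V=L[U]$, with measurable cardinal $\kappa$. The conclusion of Theorem A holds for every analytical theory with a model of size less than $\kappa$, and $V_\kappa\models\mathrm{CE}$.

Thus, relative to a measurable, CE is consistent with a proper class of Ramsey cardinals.

Ajtai's and Solovay's proofs select the least structure in a definable well-ordering. Their conclusions do not imply that such a well-ordering exists.

**Theorem C.** There is a ccc extension $L[x]$ of $L$ by a real in which the following hold.

1. Every complete analytical theory is categorical.
2. Second-order equivalent countable structures are isomorphic. More generally, for every infinite $\kappa$, $L^2_{\kappa\omega}$-equivalent structures of size $\kappa$ are isomorphic.
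3. There is a parameter-free definable injection of the universe into $\mathrm{Ord}\times2^\omega$.
4. There is no ordinal definable (OD) well-ordering of $\mathbb R$, Vitali set or Hamel basis, and CE fails.

Item 3 gives a parameter-free definable linear order of the universe. It also gives the Leibniz–Mycielski axiom LM, which is equivalent to the statement that distinct sets are distinguished by a formula with ordinal parameters [2], [3, Theorem 3.7]. Hence ZFC + LM does not prove $V=\mathrm{HOD}$; for this problem see [2] and [3, Question 3.8].

Solovay had obtained LM with the failure of choice [2]. Holy, Palmer and Schilhan [4] have announced a model of class theory with a linear order but no well-order of the universe. That is a different statement: our model has a well-order definable from the parameter $x$.

### The method

Solovay's proof finds a model of the given sentence that is characterized by a single sentence. This cannot work for recursive theories. Consider the theory saying "I am a countably infinite well-ordering" and, for each $\psi$, "I am not the unique countably infinite model of $\psi$". It is recursive and satisfiable, but no sentence characterizes any of its models.

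We instead make a model say "no earlier structure satisfies all of $T$". This needs a truth predicate for earlier structures, including those of the same cardinality. We show that a suitably chosen first model can *define* such a predicate. A recursive scheme then asserts that the definition is correct.

The definability argument adapts the solidity of the standard parameter in fine structure [10]. The forcing for Theorem C modifies a construction of Kanovei and Lyubetsky [7], which is based on Jensen's [6]. We build into it a canonization property modelled on that of $E_0$-forcing [8].

## 2. Second-order logic and $H(\kappa^+)$

For infinite $\kappa$, let $\mathcal H_\kappa=(H(\kappa^+),\in)$. For $y\in2^\omega$, let $\mathcal H^y_\kappa$ be its expansion by a constant for $y$. *Definable* means definable without parameters, unless parameters are mentioned. Note that $\kappa$ is definable in $\mathcal H_\kappa$ as the largest cardinal.

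We use two standard recursive translations, both independent of $\kappa$.

**(T1)** For each second-order sentence $\psi$ there is an $\in$-formula $\psi^*(v)$ such that, for structures $\mathfrak A\in H(\kappa^+)$,
$$\mathfrak A\models\psi\iff\mathcal H_\kappa\models\psi^*(\mathfrak A).$$

**(T2)** For each $\in$-formula $\chi(v)$ there is a second-order sentence $\hat\chi$ such that, for structures $\mathfrak A$ of size $\kappa$,
$$\mathfrak A\models\hat\chi\iff\mathcal H_\kappa\models\chi(\mathfrak B)\text{ for some }\mathfrak B\cong\mathfrak A\text{ in }H(\kappa^+).$$

The second is obtained by coding elements of $H(\kappa^+)$ by well-founded extensional relations on subsets of the domain.

Assume GCH. If $\mathfrak B\in H(\kappa^+)$ has size less than $\kappa$, then the set of all finitary relations on $\mathfrak B$ belongs to $H(\kappa^+)$. So one formula defines second-order satisfaction for all such $\mathfrak B$. An analytical theory $T$ is also definable in $\mathcal H_\kappa$, uniformly in $\kappa$. By (T2), there is a single sentence $\min_T$ such that
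$$\mathfrak A\models{\min}_T\iff\mathfrak A\text{ is infinite and }T\text{ has no model of size less than }|\mathfrak A|.$$

## 3. Solidity and the proof of Theorem A

Let $\mathcal M=(M,\in,\dots)$ be a transitive model of ZF without Power Set (ZF$^-$), in a finite language. A *parameter* of $\mathcal M$ is a finite set of its ordinals. Parameters are well-ordered by
$$u<^*s\iff u\ne s\text{ and }\max(u\mathbin\triangle s)\in s.$$
Call $s$ *irreducible* if it is not definable in $\mathcal M$ from any $u<^*s$. Identifying formulas with their Gödel numbers, put
$$\mathrm{Sat}^{\mathcal M}(s)=\{(\varphi,u):u<^*s\text{ and }\mathcal M\models\varphi(u)\}.$$

**Definition.** $\mathcal M$ is *solid* if, for every irreducible $s$, the set $\mathrm{Sat}^{\mathcal M}(s)$ belongs to $M$ and is definable in $\mathcal M$ from $s$.

The defining formula may depend on $s$.

**Proposition 3.1.** Let $\mathcal M$ be $\mathcal H_\kappa$ or $\mathcal H_\kappa^y$, and suppose it is solid. Let $T$ be analytical. Suppose that the isomorphism class in $H(\kappa^+)$ of some model of $T$ of size $\kappa$ is definable in $\mathcal M$ from ordinals.

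Then there is a recursive set $\Psi(v)$ of formulas, each invariant under isomorphism when interpreted in $\mathcal M$, such that the models of $T$ of size $\kappa$ realizing $\Psi$ in $\mathcal M$ form exactly one isomorphism class.

*Proof.* We may assume $T\ne\emptyset$. Let $s$ be the $<^*$-least parameter from which the isomorphism class of some model of $T$ of size $\kappa$ is definable. Let $\mathfrak A$ be such a model, and let $\theta(v,s)$ define its class. By minimality, $s$ is irreducible.

Modify $\theta$ so that, for every parameter $u$, the formula $\theta(v,u)$ defines either the empty set or one isomorphism class of structures of size $\kappa$. Let $d(v)$ be the least $u$ with $\theta(v,u)$, if there is one. Then $d(\mathfrak A)=s$.

By solidity, fix a total definable function $g$ with $g(s)=\mathrm{Sat}^{\mathcal M}(s)$. For a second-order sentence $\psi$, let $\psi^\theta(w)$ be the formula $\exists v\,(\theta(v,w)\wedge\psi^*(v))$. Let $\Psi(v)$ consist of the following formulas.

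1. $d(v)$ exists.
2. For each formula $\varphi(w)$, the formula
$$\forall u<^*d(v)\ \big[(\varphi,u)\in g(d(v))\leftrightarrow\varphi(u)\big].$$
3. The single formula
$$\forall u<^*d(v)\ \exists\psi\in T\ \big[(\psi^\theta,u)\notin g(d(v))\big].$$

This set is recursive. Its formulas depend on $v$ only through $d(v)$, so they are invariant under isomorphism.

The model $\mathfrak A$ satisfies 1 and 2. If 3 failed at some $u<^*s$, then $\theta(v,u)$ would define the class of a model of $T$, contradicting the choice of $s$. So $\mathfrak A$ realizes $\Psi$.

Now let $\mathfrak B\models T$ realize $\Psi$, and put $d=d(\mathfrak B)$. Minimality gives $s\le^*d$. Suppose $s<^*d$. Since $\psi^\theta(s)$ holds for every $\psi\in T$, scheme 2 gives $(\psi^\theta,s)\in g(d)$ for every $\psi\in T$. This contradicts 3. Hence $d=s$ and $\mathfrak B\cong\mathfrak A$. ∎

**Corollary 3.2.** Assume GCH. Let $T$ be analytical, and suppose that the least size $\kappa$ of a model of $T$ is infinite. If $\mathcal H_\kappa$ is solid and each of its elements is definable in it from ordinals, then $T\cup S$ is categorical for some recursive $S$.

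*Proof.* Take $S=\{\min_T\}\cup\{\hat\chi:\chi\in\Psi\}$. ∎

To verify solidity we use the following setup. Let $\mathcal M$ be an expansion of $\mathcal H_\kappa$ in a finite language, with a definable well-ordering. Definable closures in $\mathcal M$ are then elementary substructures.

Fix an irreducible $s$. Let $\pi:N\to\mathcal M$ invert the transitive collapse of the definable closure of $\{s\}$, and let $\pi(t)=s$. For $\gamma\in t$, put $q_\gamma=t\setminus(\gamma+1)$. Let
$$\sigma_\gamma:W_\gamma\to N$$
invert the collapse of the definable closure of $\gamma\cup q_\gamma$ in $N$, and let $\sigma_\gamma(\bar q_\gamma)=q_\gamma$. Finally, put
$$A_\gamma=\{(\varphi,a):a\in[\gamma]^{<\omega}\text{ and }W_\gamma\models\varphi(a\cup\bar q_\gamma)\}.$$

**Lemma 3.3.**

(a) For each $\gamma\in t$, we have $\gamma\notin\operatorname{ran}\sigma_\gamma$, and the structures $W_\gamma$ and $N$ are different.

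(b) If $A_\gamma\in N$ for all $\gamma\in t$, then $\mathrm{Sat}^{\mathcal M}(s)$ belongs to $\mathcal M$ and is definable from $s$.

*Proof.* Irreducibility is expressed by a scheme, so $t$ is irreducible in $N$.

(a) If $\gamma$ were definable from $a\cup q_\gamma$ for a finite $a\subseteq\gamma$, then $t$ would be definable from $a\cup(t\cap\gamma)\cup q_\gamma<^*t$. This is impossible.

Suppose $W_\gamma=N$. Then $t$ is definable in $N$ from $a\cup\bar q_\gamma$ for some finite $a\subseteq\gamma$. Since $\sigma_\gamma$ preserves the well-ordering $<^*$,
$$a\cup\bar q_\gamma\ \le^*\ \sigma_\gamma(a\cup\bar q_\gamma)=a\cup q_\gamma\ <^*\ t.$$
This again contradicts irreducibility.

(b) The parameters below $t$ are exactly the sets $a\cup q_\gamma$ with $\gamma\in t$ and $a\in[\gamma]^{<\omega}$. Therefore
$$Z:=\mathrm{Sat}^N(t)=\bigcup_{\gamma\in t}\{(\varphi,a\cup q_\gamma):(\varphi,a)\in A_\gamma\}\in N.$$
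For each formula $\varphi$, the structure $N$ satisfies
$$\forall u\ \big[(\varphi,u)\in Z\leftrightarrow(u<^*t\wedge\varphi(u))\big].$$
Applying $\pi$ to each of these statements gives $\pi(Z)=\mathrm{Sat}^{\mathcal M}(s)$. Every element of $\operatorname{ran}\pi$ is definable from $s$. ∎

**Proposition 3.4.** If $V=L[y]$ with $y\in2^\omega$, then every $\mathcal H_\kappa^y$ is solid. In particular, if $V=L$, every $\mathcal H_\kappa$ is solid.

*Proof.* Here $H(\kappa^+)=L_{\kappa^+}[y]$, so the setup applies. By condensation, $N=L_\eta[y]$ and $W_\gamma=L_\zeta[y]$ for some $\zeta\le\eta$. Lemma 3.3(a) gives $\zeta<\eta$, so $W_\gamma\in N$. Since $N\models\mathrm{ZF}^-$, it contains the satisfaction relation of $W_\gamma$, and hence $A_\gamma$. Apply Lemma 3.3(b). ∎

**Proof of Theorem A.** If $T$ has a finite model, add a sentence characterizing it. Otherwise apply Corollary 3.2 and Proposition 3.4. If $T$ is complete, all its models satisfy $S$, so $T$ itself is categorical. ∎

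## 4. Measurable cardinals

**Proof of Theorem B(1).** Suppose that CE holds and there is a measurable cardinal. There is a satisfiable sentence whose models are, up to isomorphism, the structures
$$(X\sqcup\mathcal P(X),X,<,\in,U),$$
where $<$ well-orders $X$ and $U$ is a countably complete nonprincipal ultrafilter on $X$. Extend it to a categorical recursive theory $T$, with model $\mathfrak A$. This model is rigid.

We now use the ultrafilter scheme of [11, §2]. Add a constant $c$, the axiom $c\in X$, and the axioms
$$\psi(c)\leftrightarrow\{a\in X:\psi(a)\}\in U$$
for all second-order formulas $\psi(v)$ not containing $c$. The resulting theory is recursive.

Its models are, up to isomorphism, the structures $(\mathfrak A,a)$ with $a$ in a certain countable intersection of members of $U$. There are infinitely many such $a$. These structures are second-order equivalent, and they are pairwise nonisomorphic by rigidity. So FC$_{\rm rec}$ fails, contradicting CE. ∎

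For part 2, assume $V=L[U]$, with measurable cardinal $\kappa$. Present $V$ as a fine-structural model $L[E]$. Here *mouse* means an iterable premouse all of whose extenders are normal measures, so that iterations are linear. We write $P|\alpha$ for the initial segment of height $\alpha$, and $P\|\alpha$ for that segment without its top measure. A measure is *total* in $P$ if it measures all subsets of its critical point in $P$.

We use the following standard facts; see [13, §§2–4] and [14].

**(M1)** The levels of $L[E]$ are sound mice, and a transitive structure elementarily embeddable in a level is a mouse. If a measure is indexed at $\alpha$ in a mouse $P$, then $P\|\alpha\models\mathrm{ZF}^-$.

**(M2)** For infinite $\mu<\kappa$, the universe of $L[E]|\mu^+$ is $H(\mu^+)$, and $E\restriction\mu^+$ is definable in $\mathcal H_\mu$.

The definition is by recursion on infinite cardinals $\nu\le\mu$. By comparison, $L[E]|\nu^+$ is the union of the sound mice that extend $L[E]|\nu$, project to $\nu$ or below, and have no measure with critical point below $\nu$ and index above $\nu$. Iterability is definable because it suffices to test countable iterations of countable hulls.

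**(M3)** If $W,N$ are mice and $W$ embeds elementarily into $N$, then in their comparison the $W$-side does not drop, and its last model is an initial segment of the last model on the $N$-side. This follows from the comparison and Dodd–Jensen lemmas.

**(M4)** If all measures used from stage $i$ onward in a normal iteration have index greater than $\gamma$, then every subset of $\gamma$ in the last model belongs to the $i$-th model.

**Proposition 4.1.** In $L[U]$, the structure $\mathcal H_\mu$ is solid for every infinite $\mu<\kappa$.

*Proof.* By (M2), it suffices to treat $\mathcal M=L[E]|\mu^+$. Use the setup of Lemma 3.3, fix $\gamma\in t$, and write $W=W_\gamma$. We must show that $A_\gamma\in N$.

There is no measurable cardinal at or below $\mu$, so no measure on the sequence of $\mathcal M$ is total. The same holds for $N$ and $W$. Thus any nontrivial iteration of either one drops at its first step.

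Compare $W$ with $N$. By (M3), $W$ does not move, and it is an initial segment of the last model $N_\infty$ on the $N$-side. If $N$ does not move either, then $W$ is a proper initial segment of $N$ by Lemma 3.3(a). In this case $W\in N$, so $A_\gamma\in N$.

Suppose that $N$ moves. Then $N_\infty$ carries a total measure $F$, possibly as its top measure: take the image of the measure used at the last truncation. Since $W$ has no total measure, the index $\alpha$ of $F$ exceeds the height of $W$. Hence $W\in N_\infty\|\alpha$, and (M1) gives $A_\gamma\in N_\infty$.

We have $\gamma\subseteq\operatorname{ran}\sigma_\gamma$ and $\gamma\notin\operatorname{ran}\sigma_\gamma$. It follows that $\gamma$ is an infinite limit ordinal closed under Gödel pairing, and that $W\|\gamma=N\|\gamma$. So $A_\gamma$ is coded by a subset of $\gamma$. Also, the first measure used in the comparison has index at least $\gamma$, and all later ones have index greater than $\gamma$.

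By (M4), the code of $A_\gamma$ belongs to the first ultrapower $N_1$. But $N_1$ is an ultrapower of a proper initial segment of $N$ by a measure in $N$. As $N\models\mathrm{ZF}^-$, we have $N_1\in N$. Therefore $A_\gamma\in N$. ∎

**Proof of Theorem B(2).** Finite models are handled as before. GCH holds in $L[U]$, and by (M2) every element of $\mathcal H_\mu$ is definable there from an ordinal, for infinite $\mu<\kappa$. Apply Corollary 3.2 and Proposition 4.1.

The resulting categorical theory has its model in $V_\kappa$. Since $V_\kappa$ computes second-order satisfaction correctly, $V_\kappa\models\mathrm{CE}$. ∎

## 5. The forcing for Theorem C

Regard $2^\omega$ as a group under coordinatewise addition modulo 2. Let $\Gamma$ be the subgroup of finitely supported sequences, and let $[t]$ be the basic clopen set given by $t\in2^{<\omega}$. Closed sets are identified with their trees and reinterpreted in extensions. Inclusion and disjointness of closed sets are absolute.

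A *forcing family* is a set $P$ of nonempty closed subsets of $2^\omega$, ordered by inclusion, with these properties.

- **(P1)** $2^\omega\in P$, and $P$ is closed under translations by $\Gamma$ and under nonempty intersections with sets $[t]$.
- **(P2)** Every $p\in P$ includes $r\cup(r+g)$ for some $r\in P$ and $g\in\Gamma\setminus\{0\}$.

We need three further notions.

A *rule* for $P$ is a pair $(p,R)$, with $p\in P$ and $R\subseteq P\times(\Gamma\setminus\{0\})$, such that every $q\subseteq p$ in $P$ includes $r\cup(r+g)$ for some $(r,g)\in R$.

Let $g_0,g_1,\dots\in\Gamma\setminus\{0\}$ have successive supports, and write $g_a=\sum_{n\in a}g_n$ for $a\subseteq\omega$. A set
$$U=\{z+g_a:a\subseteq\omega\}$$
is an *$R$-cube* if for every $n$ there is $r$ with $(r,g_n)\in R$ and
$$\{z+g_a:a\subseteq\omega\setminus(n+1)\}\subseteq r.$$

A set $\tau\subseteq P\times2^{<\omega}$ is *avoiding* for $P$ if, for all $p\in P$, $h\in\Gamma$ and $k<\omega$, there is $(p',t)\in\tau$ with
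$$p'\subseteq p,\qquad |t|\ge k,\qquad [t]\cap(p'+h)=\emptyset.$$
Avoiding sets will represent names for reals outside the $\Gamma$-orbit of the generic real.

**Lemma 5.1.** Let $P$ be a countable forcing family and $\mathcal S$ a countable set. There is a countable $Q$ such that $P\cup Q$ is a forcing family, $Q$ is dense in it, and the following hold.

1. Every $D\in\mathcal S$ that is a predense subset of $P$ is predense in $P\cup Q$.
2. For every rule $(p,R)\in\mathcal S$ for $P$, some member of $Q$ is an $R$-cube included in $p$.
3. If $\tau\in\mathcal S$ is avoiding for $P$, then for all $z,z'\in\bigcup Q$ there is $(p,t)\in\tau$ with $z\in p$ and $z'\notin[t]$. This remains true in generic extensions.

*Proof.* List as $(p_i,R_i)$, $i<\omega$, the rules in $\mathcal S$ together with the rules $(p,P\times(\Gamma\setminus\{0\}))$ for $p\in P$. Enumerate $\mathcal S$, and write $\Gamma=\{h_l:l<\omega\}$.

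We choose $q^i_n\in P$, $g^i_n\in\Gamma$ and $k_n^i<\omega$ by recursion on $n$. Start with $q_0^i=p_i$ and $k_0^i=0$. Given $q_n^i$, choose $(r_n^i,g_n^i)\in R_i$ with
$$r_n^i\cup(r_n^i+g_n^i)\subseteq q_n^i.$$
Choose $k^i_{n+1}$ above the support of $g^i_n$. Then choose $q^i_{n+1}\subseteq r_n^i$ whose members all agree below $k^i_{n+1}$. Inductively, the support of $g_n^i$ lies in $[k_n^i,k_{n+1}^i)$.

Put $m=n+1$. The *cells at stage $m$* are the finitely many sets
$$q_m^i+g_a^i+h_l\qquad(i,l<m,\ a\subseteq m).$$
Before continuing, shrink the sets $q_m^i$ to meet the following requirements, for the predense sets $D$ and the avoiding sets $\tau$ among the first $m$ members of $\mathcal S$.

- (α) Each cell is included in a member of $D$.
- (β) For any cells $c,c'$, possibly equal, there is $(p,t)\in\tau$ with $c\subseteq p$ and $c'\cap[t]=\emptyset$.

There are finitely many requirements, and each persists under shrinking. So it suffices to meet one at a time. By translation invariance, we can shrink a cell to any stronger condition by shrinking the corresponding $q_m^i$. This handles (α).

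For (β), first suppose that $c,c'$ have the same index $i$. Then $c'=c+h$ for a fixed $h\in\Gamma$. Choose $(p,t)\in\tau$ with $p\subseteq c$ and $[t]\cap(p+h)=\emptyset$, and shrink $c$ to $p$.

If the indices differ, choose $k$ such that two points of $c'$ differ below $k$. Choose $(p,t)\in\tau$ with $p\subseteq c$ and $|t|\ge k$. Shrink $c$ to $p$, and shrink $c'$ to a condition disjoint from $[t]$. This completes the recursion.

Let $z_i$ be the unique point of $\bigcap_nq_n^i$. Put
$$U_i=\{z_i+g_b^i:b\subseteq\omega\},\qquad U_i(m,a)=\{z_i+g_b^i:b\cap m=a\}\quad(a\subseteq m).$$
We have $q_{n+1}^i\cup(q_{n+1}^i+g_n^i)\subseteq q_n^i$. By downward induction, $z_i+g_b^i\in q_m^i$ for finite $b\subseteq\omega\setminus m$. By closedness this also holds for infinite $b$. Hence
$$U_i(m,a)\subseteq q_m^i+g_a^i.\tag{$*$}$$
In particular, $U_i$ is an $R_i$-cube included in $p_i$.

Let $Q$ consist of the nonempty sets $(U_i+h_l)\cap[t]$. Property (P1), density and item 2 are immediate.

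For all large $m$, a given member of $Q$ is a finite union of sets $U_i(m,a)+h_l$, and these belong to $Q$. Splitting one of them at the next stage gives (P2). By $(*)$, each of them lies in a cell at stage $m$. So (α) gives item 1 and (β) gives item 3. The inclusions and disjointness statements used are absolute. ∎

Now work in $L$. Fix the canonical diamond sequence $\langle S_\alpha:\alpha<\omega_1\rangle$ for subsets of $L_{\omega_1}$. Thus, for each $X\subseteq L_{\omega_1}$, we have $S_\alpha=X\cap L_\alpha$ for stationarily many $\alpha$.

Let $P_0$ consist of the basic clopen sets, and take unions at limits. Put $P_{\alpha+1}=P_\alpha\cup Q_\alpha$, where $Q_\alpha$ comes from the $<_L$-least run of the construction in Lemma 5.1 for $P_\alpha$ and
$$\mathcal S_\alpha=\{S_\beta:\beta\le\alpha\}\cup\{Q_\beta:\beta<\alpha\}\cup\{(p,S_\alpha):p\in P_\alpha\}.$$
Let $\mathbb P=\bigcup_{\alpha<\omega_1}P_\alpha$. The whole construction is definable over $L_{\omega_1}$.

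Say that $\alpha$ *guesses* $X\subseteq L_{\omega_1}$ if
$$(L_\alpha,\in,P_\alpha,S_\alpha)\prec(L_{\omega_1},\in,\mathbb P,X).$$
Every $X$ is guessed by stationarily many $\alpha$.

By Lemma 5.1(1) and induction, each $Q_\alpha$ is predense in $\mathbb P$. Likewise, if $S_\alpha$ is predense in $P_\alpha$, it is predense in $\mathbb P$. If $\alpha$ guesses a maximal antichain $A$, it follows that $A=S_\alpha$. Hence $\mathbb P$ is ccc.

Let $G$ be $\mathbb P$-generic over $L$, and let $x$ be the unique real in $\bigcap G$. For each $p$, the conditions included in $p$ or disjoint from $p$ are dense, by (P1). Thus $G=\{p:x\in p\}$.

From now on $V=L[x]$. Cardinals are preserved and GCH holds. Put
$$C=x+\Gamma.$$
By translation invariance, for every $y\in C$ the filter $G_y=\{p:y\in p\}$ is generic, and $L[y]=L[x]$.

**Lemma 5.2.** $C=\bigcap_{\alpha<\omega_1}\bigcup Q_\alpha$. In particular, $C$ is definable in $V$ and in every $\mathcal H_\kappa$.

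*Proof.* Each $y\in C$ belongs to the right side because each $Q_\alpha$ is predense.

Let $y\in2^\omega\setminus C$. Choose a name $\dot y$ for it that every condition forces to be a real outside $\dot x+\Gamma$. Put
$$\tau=\{(p,t):p\Vdash t\subset\dot y\}.$$
This set is avoiding for $\mathbb P$. Indeed, given $p,h,k$, there are $p'\subseteq p$ and $t$ of length at least $k$ such that $p'$ forces $t\subset\dot y$ and $t\not\subset\dot x+h$. Then $[t]\cap(p'+h)=\emptyset$ by (P1).

Let $\alpha$ guess $\tau$. Then $S_\alpha\subseteq\tau$ is avoiding for $P_\alpha$. If $y\in\bigcup Q_\alpha$, Lemma 5.1(3) gives $(p,t)\in\tau$ with $x\in p$ and $y\notin[t]$. This contradicts $p\Vdash t\subset\dot y$. ∎

**Lemma 5.3.** No member of $C$ is OD.

*Proof.* Otherwise $x$ is OD, and some $p\in G$ forces that $\dot x$ is the unique solution of a certain formula with ordinal parameters. By (P2) and genericity, there are $r\in G$ and $g\in\Gamma\setminus\{0\}$ with $r\cup(r+g)\subseteq p$. Then $p\in G_{x+g}$. Since $L[x+g]=L[x]$, the real $x+g$ is also the unique solution, a contradiction. ∎

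**Lemma 5.4 (canonization).** If $F$ is an OD equivalence relation on $C$, there is $p\in G$ such that $F$ restricted to $C\cap p$ is equality or has a single class.

*Proof.* Let $\varphi(v,w)$, with ordinal parameters, define $F$. In $L$, put
$$R=\{(r,g)\in\mathbb P\times(\Gamma\setminus\{0\}):r\Vdash\varphi(\dot x,\dot x+g)\}.$$
For $y\in C$ and $g\in\Gamma\setminus\{0\}$, the forcing theorem for $G_y$ gives
$$y\mathrel F(y+g)\iff\exists r\ \big((r,g)\in R\text{ and }y\in r\big).\tag{$**$}$$

Call $p$ *discrete* if there is no $(r,g)\in R$ with $r\cup(r+g)\subseteq p$. If $p$ has no discrete extension, then $(p,R)$ is a rule for $\mathbb P$. In that case choose $\alpha$ guessing $R$ with $p\in P_\alpha$. Then $(p,S_\alpha)$ is a rule for $P_\alpha$, so some condition below $p$ is an $R$-cube.

Thus the conditions that are discrete or are $R$-cubes form a dense set in $L$. Take such a $p\in G$.

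Suppose $p$ is discrete, and $y,y+g$ are distinct $F$-related members of $C\cap p$. Choose $r$ as in $(**)$. The conditions $r$, $p$ and $p+g$ belong to $G_y$, so they have a common extension $r'$. Then $(r',g)\in R$ and $r'\cup(r'+g)\subseteq p$, a contradiction. So $F$ is equality on $C\cap p$.

Suppose instead that $p=\{z+g_a:a\subseteq\omega\}$ is an $R$-cube, and let $z+g_a\in C$. By $(**)$,
$$(z+g_{a\setminus(n+1)})\mathrel F(z+g_{a\setminus n})\quad\text{for every }n.$$
Hence $z+g_a$ is $F$-related to every $z+g_{a\setminus n}$. If also $z+g_b\in C$, then $a\setminus n=b\setminus n$ for some $n$. So $C\cap p$ lies in one $F$-class. ∎

## 6. Proof of Theorem C

We continue to work in $L[x]$. Canonization provides complete invariants for all definable equivalence relations. Below, $0$ denotes the zero sequence, which is not in $C$.

**Lemma 6.1.** Let $\mathcal M$ be $V$ or some $\mathcal H_\kappa$, and let $\sim$ be an equivalence relation on $\mathcal M$ that is definable in $\mathcal M$. There is a map
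$$a\longmapsto(\beta(a),y(a))\in(\mathrm{Ord}\cap\mathcal M)\times(C\cup\{0\}),$$
definable in $\mathcal M$, such that $a\sim b$ if and only if $a$ and $b$ have the same image.

*Proof.* Let $O(\alpha,y)$ be the $\alpha$-th element of $L[y]$ in its canonical well-ordering. For $y\in C$, the function $O(\cdot,y)$ maps the ordinals of $\mathcal M$ onto $\mathcal M$, and it is definable in $\mathcal M$ uniformly in $y$. Define OD equivalence relations on $C$ by
$$y\mathrel{F_\alpha}y'\iff O(\alpha,y)\sim O(\alpha,y').$$
Call $(\alpha,p)$, with $p\in\mathbb P$, *suitable for $a$* if:

- $F_\alpha$ restricted to $C\cap p$ is equality or has a single class, and
- $O(\alpha,y)\sim a$ for some $y\in C\cap p$.

A suitable pair exists: write $a=O(\alpha,x)$ and apply Lemma 5.4. Take the $<_L$-least suitable pair $(\alpha,p)$, and let $\beta(a)$ be its position in $<_L$. This is an ordinal of $\mathcal M$.

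If $F_\alpha$ has a single class on $C\cap p$, put $y(a)=0$. Otherwise let $y(a)$ be the unique $y\in C\cap p$ with $O(\alpha,y)\sim a$.

The pair $(\beta(a),y(a))$ depends only on the class of $a$, and it determines that class. The map is definable by Lemma 5.2. ∎

**Lemma 6.2.** Every $\mathcal H_\kappa$ is solid.

*Proof.* Definability in this proof is over $\mathcal H_\kappa$, while OD refers to $V$. We first prove:

> If $a\in H(\kappa^+)$ is OD and is definable from $x$ and a parameter $u$, then $a$ is definable from $u$ alone.

First suppose that $a$ is an ordinal. Write $a=f(u,x)$, where $f$ is total, definable and ordinal-valued. The set
$$X=\{f(u,y):y\in C\}$$
is countable and definable from $u$. Its order type is countable in $L$, since $\omega_1=\omega_1^L$. The $<_L$-least surjection of $\omega$ onto that order type gives an enumeration of $X$ definable from $u$. So every member of $X$, including $a$, is definable from $u$.

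For general $a$, apply Lemma 6.1 to equality. Since $a$ is OD, so is $y(a)$, and Lemma 5.3 gives $y(a)=0$. Thus $a$ and the ordinal $\beta(a)$ are definable from each other. The claim follows from the ordinal case.

Now let $s$ be irreducible in $\mathcal H_\kappa$. By the claim, it is irreducible in $\mathcal H_\kappa^x$. By Proposition 3.4, $\mathrm{Sat}^{\mathcal H_\kappa^x}(s)$ is definable from $s$ and $x$. So is its restriction $\mathrm{Sat}^{\mathcal H_\kappa}(s)$ to $\in$-formulas. This restriction is OD, so by the claim it is definable from $s$. ∎

**Proof of Theorem C.** For items 1 and 2, apply Lemma 6.1 in $\mathcal H_\kappa$ to isomorphism of structures in the given vocabulary, extended by equality on other sets. By (T2), each bit of $y(\mathfrak A)$ is expressed by a second-order sentence, for $\mathfrak A$ of size $\kappa$.

*Item 1.* Let $T$ be complete and analytical. We may assume that it has no finite model. Some model satisfies $\min_T$, so all do. Hence all models have the same size $\kappa$. By completeness, $y(\mathfrak A)$ has the same value $y$ for all models $\mathfrak A$ of $T$.

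The isomorphism class of each model $\mathfrak A$ is therefore definable in $\mathcal H_\kappa^y$ from the ordinal $\beta(\mathfrak A)$. Moreover, $\mathcal H_\kappa^y$ is solid, by Proposition 3.4 if $y\in C$ and by Lemma 6.2 if $y=0$.

Let $\Psi(v)$ be given by Proposition 3.1. In each of its formulas, replace the constant for $y$ by the definable term $y(v)$. This does not change the truth value on models of $T$. Translate the resulting formulas by (T2). Some model of $T$ satisfies all these sentences, so by completeness every model does. Thus $T$ is categorical.

*Item 2.* Since $\kappa^+=(\kappa^+)^L$, we may let $Z(\mathfrak A)$ be the $\beta(\mathfrak A)$-th constructible subset of $\kappa$. The pair $(Z(\mathfrak A),y(\mathfrak A))$ determines $\mathfrak A$ up to isomorphism.

For $\xi<\kappa$, the statement $\xi\in Z(\mathfrak A)$ is expressible in $L^2_{\kappa\omega}$. It says that some well-ordering of a subset of the domain has type $\xi$, and that its type belongs to $Z(\mathfrak A)$. The first condition is expressible in $L_{\kappa\omega}$. The second is second-order, by (T2) applied to the expanded structure. So equivalent structures have the same invariants and are isomorphic. The case $\kappa=\omega$ gives the assertion about countable structures.

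*Item 3.* Apply Lemma 6.1 to equality on $V$.

*Item 4.* The map $y\mapsto\sum_ny(n)2^{-n-1}$ sends $C$ into a single coset of $\mathbb Q$, which is therefore OD. The real $x$ is definable from each member of this coset, so the coset has no OD member. Hence there is no OD Vitali set and no OD well-ordering of $\mathbb R$.

Suppose $B$ were an OD Hamel basis. Let $b$ be the least member of $B$ occurring in the expansion of $1$. The reals whose $b$-coefficient is zero would form an OD Vitali set, a contradiction.

Finally, by Lemma 5.2 and (T2), there is a sentence whose models are the copies of $(\omega,<,y)$ for $y\in C$. A categorical recursive extension of this sentence would make a member of $C$ definable. So CE fails. ∎

Two questions are not settled here: whether FC is consistent with a supercompact cardinal, and whether a measurable cardinal refutes FC$_{\rm rec}$, as it refutes CE.
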